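# Square-root regret without logarithms for tame reward functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bull (2015) gave a continuum-armed bandit strategy with regret $\tilde O(\sqrt T)$ for every "zooming continuous" reward function, without prior information. We remove all logarithmic factors and enlarge the class of functions. One anytime strategy has cumulative regret $O(\sqrt T)$ and simple regret $O(1/\sqrt T)$ for every continuous function that is zooming continuous, semialgebraic, real analytic or concave. These rates are optimal. More generally, the continuous functions definable in an o-minimal structure with countable language admit regret $O(\sqrt T)$ exactly when the structure is polynomially bounded. Otherwise, regret of order $T/\log T$ is unavoidable.

## 1. Introduction

At step $n$, a learner chooses an arm $x_n\in X$ and receives a reward in $[0,1]$ with conditional mean $f(x_n)$. After $T$ steps it recommends an arm $\hat x_T$. Unless stated otherwise, $X=[0,1]^p$. Write
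$$f^*=\sup f,\qquad \Delta=f^*-f,\qquad L_t=\{x\in X:\Delta(x)\le t\}.$$
The cumulative and simple regrets are $R_T=\sum_{n\le T}\Delta(x_n)$ and $S_T=\Delta(\hat x_T)$.

### 1.1 Previous results

Building on Slivkins [23], Bull [10, Corollaries 1 and 2] gave a strategy for which, with any fixed confidence,
$$R_T,\ TS_T=O\big(\sqrt T\,(\log T)^{3/2}(\log\log T)^{1/2}\big)$$
whenever $f$ is zooming continuous. The constant depends on $f$. This class, defined in Section 3, includes functions with finitely many elliptical or axis-separable maxima of unknown orders.

The same bound holds for Bull's well-behaved tree-armed bandits of zooming dimension zero. It improves to $O(\sqrt T\log T)$ if a "quality" parameter is known [10, Theorem 3]. His lower bound is $\Omega(\sqrt T)$ [10, Theorem 2].

The other closest results known to me are as follows.

- **Known shape.** Regret $\tilde O(\sqrt T)$ is attainable when the order of the maxima is known [3, 9]. Cope [14] obtains $O(\sqrt T)$ for unimodal functions under strong curvature assumptions.
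- **Unknown shape.** Combes and Proutière [12] obtain $O(\sqrt{T\log T})$ for unimodal functions of one variable with a maximum of unknown order. Locatelli and Carpentier [20] show that adaptation is possible when the near-optimality dimension is zero. For general Hölder functions it has a polynomial cost [20, 18].
- **Simple regret only.** The adaptive methods of [17, 6] give $\tilde O(1/\sqrt T)$ when the near-optimality dimension for a fixed partition is zero.
- **Concave rewards.** The known bounds in general dimension carry logarithms, from [1] to the recent $\tilde O(p^{3/2}\sqrt T)$ of [5]. Carpentier, Rouyer, Tsybakov and Akhavan [11] removed them for simple regret when $p=1$. See also [8] for instance-dependent results when $p=1$.

### 1.2 New results

Say that a strategy *attains the root rate at $f$ with constant $C$* if, for all reward distributions with mean $f$,
$$\mathbb P\big(R_T>Cu\sqrt T\ \text{ or }\ S_T>Cu/\sqrt T\big)\le e^{-\sqrt u}\qquad(T\ge1,\ u\ge1).\tag{1}$$
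This implies $\mathbb ER_T\le3C\sqrt T$ and $\mathbb ES_T\le3C/\sqrt T$.

"Definable" always allows arbitrary real parameters. An expansion of the real field is *o-minimal* if its definable subsets of $\mathbb R$ are finite unions of points and intervals. It is *polynomially bounded* if its definable functions of one variable grow at most polynomially at infinity. We call it *countable* if its language is countable.

The real field itself has all three properties, and its definable functions are the semialgebraic ones. Its expansion by $\exp|_{[0,1]}$ also has them. That structure defines, on $X$, every feedforward network with ReLU, sigmoid or tanh activations and real weights.

**Theorem 1.** Fix $p$ and a countable, polynomially bounded o-minimal expansion $\mathcal R$ of the real field. There is one strategy, using neither a horizon nor a confidence level, that attains the root rate at every continuous $f:X\to[0,1]$ satisfying any of the following conditions.

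- **(a)** $f$ is zooming continuous.
- **(b)** $f$ is definable in $\mathcal R$. More generally, $\Delta=gh$, where $g$ is continuous and definable, and $h$ is any positive continuous function equal to $1$ at the zeros of $g$.
- **(c)** $f$ is real analytic near $X$. More generally, $f$ is $C^s$ near $X$ for an integer $s\ge1$, and $\operatorname{dist}(x,L_0)=O(\Delta(x)^a)$ on $X$ for some $a>1/s$.
- **(d)** $f$ is concave.

The constant depends on $f$ in (a)–(c), and only on $p$ in (d). For (a) alone, the strategy is explicit and uses $O(T)$ arithmetic operations.

Part (a) sharpens Bull's main result to the optimal rate. Part (b) makes no assumption on the number, shape or orientation of the maxima, and the learner is given no bound on the complexity of $f$. Part (d) gives the exact minimax order in $T$ of both regrets, for continuous concave rewards in every fixed dimension.

The gain in (b) can be polynomial. For $0<\theta<1$ and an integer $k\ge2$, consider
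$$f(x,y)=1-\tfrac12\big(|y-x^2|^{1/k}+|x-\theta|\big).$$
For small $t$, the set $L_t$ contains an arc of length of order $t$, while an axis-parallel box inside $L_{2t}$ has width $O(t^k)$. So Bull's zooming dimension is at least $k-1$, and his bound is at best $T^{k/(k+1)}$. Theorem 1 gives $\sqrt T$.

We also close the gap between Bull's upper and lower bounds for trees at zooming dimension zero. Here $X=\prod_{i\le p}X_i$. Each $X_i$ is the root of a tree of nonempty subsets, in which every non-leaf node is partitioned by between $2$ and $q$ children. A *box* is a product of nodes.

**Theorem 2.** There is one strategy on this space with the following property. Suppose that, for some integer $\kappa$ and every $t\in\{1,\frac12,\frac14,\dots\}$, the set $L_t$ is covered by at most $\kappa$ disjoint boxes, on each of which $f$ oscillates by at most $t/12$. Then the strategy attains the root rate at $f$, with a constant depending only on $p,q,\kappa$.

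This hypothesis is part of [10, Definition 2] at zooming dimension zero. The quality, depth, grid and refinement conditions in that definition are not needed.

**Theorem 3.** Let $X=[0,1]^p$, let rewards be Bernoulli, and fix any strategy.

1. Let $f_\theta(x)=\frac34-\frac1{2p}\|x-\theta e_1\|_1$, which satisfies (a), (b) and (d). Each of
$$\limsup_{T}\sqrt T\,\mathbb ES_T>0,\qquad \limsup_T\mathbb ER_T/\sqrt T>0$$
holds for a set of $\theta\in[0,1]$ of positive measure.
2. Let $f_\theta(x)=1-\phi(|x_1-\theta|)$, where $\phi(r)=1/\log\log(e^e/r)$ and $\phi(0)=0$. For almost every $\theta\in[0,1]$, almost surely, both $R_T/T$ and $S_T$ are at least $(1-o(1))/\log T$.

Miller [21] proved that an o-minimal expansion of the real field is either polynomially bounded or defines $\exp$. Theorems 1 and 3 therefore give a dichotomy.

**Corollary 4.** Let $\mathcal R$ be a countable o-minimal expansion of the real field, and consider its continuous definable reward functions.

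- If $\mathcal R$ is polynomially bounded, one strategy has expected regret $O(\sqrt T)$ on each of them, and no strategy has $o(\sqrt T)$ on each of them.
- Otherwise, every strategy has regret $\Omega(T/\log T)$ on one of them.

**Limitations.** The constants are large, and no computational efficiency is claimed outside (a). The constant in (b) must depend on $f$, because piecewise linear functions include arbitrarily narrow spikes. We do not improve Bull's bounds for general trees of positive zooming dimension.

### 1.3 Method

We reduce the problem to a noiseless search with boundedly many queries per scale. The reduction uses confidence levels that weaken near the final scale, as in MOSS [2] and in [11]. It runs many searches against a shared benchmark, in the spirit of [17, 22].

The main step is the construction of such searches for definable functions. We use pairwise tests on a local net, an idea going back to Le Cam [19]. To bound the size of the net, we show that certain balls in parameter space satisfy volume doubling. The power-logarithm form of their volumes is modelled on the subanalytic theorem of Comte, Lion and Rolin [13].

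## 2. From noiseless searches to bandit strategies

A *$K$-scheme* is a deterministic procedure with stages $m=0,1,\dots$. At each stage it lists at most $K$ arms, as a function of earlier answers. It then receives a rational answer $y(x)$ for each listed arm $x$. An answer at stage $m$ is *valid* if
$$|y(x)-f(x)|\le\frac{2^{-m}+\Delta(x)}{K}.\tag{2}$$

The scheme *solves* $f$ if, for every $m$, whenever all answers before stage $m$ are valid, the list at stage $m$ contains an arm with $\Delta(x)\le K2^{-m}$. A $K$-scheme solving $f$ also solves $f$ as a $K'$-scheme, for every $K'\ge K$.

We write $\bar y$ for the largest answer of the current stage. If an instruction of a scheme cannot be carried out, the scheme lists a fixed arm from then on.

**Proposition 5.** Given countably many schemes, there is one strategy that attains the root rate at every $f$ solved by at least one of them. The constant depends only on the position of that scheme in the enumeration below.

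*Proof.* Enumerate the schemes so that each occurs infinitely often. Replace the entry at position $k$ by a trivial scheme if its $K$ exceeds $k$. The $k$th scheme is then a $k$-scheme.

Replace each reward $Y$ by a Bernoulli$(Y)$ variable. This preserves means and makes empirical means rational. It also leaves finitely many possible histories of each length, so the strategy is measurable.

**The strategy.** Time is divided into blocks $N=1,2,\dots$ of length $4^{N+2}$. At the start of a block, restart all schemes, set a benchmark $b=0$, and choose any incumbent arm $z$. Put
$$n_j=4^j\,2^{\lceil (N-j)/2\rceil}.$$

The block has rounds $r=1,\dots,N$. In round $r$, for each $1\le k\le r/2$, run stage $m=r-2k$ of scheme $k$. To answer a listed arm $x$, do the following at levels $j=0,1,\dots,r-k$.

1. Play $x$ for a fresh batch of $n_j$ steps. Let $y_j$ be the mean reward.
2. If $y_j-2^{-j}>b$, set $b=y_j-2^{-j}$ and $z=x$.
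3. If $y_j<b-(k+2)2^{-j}$, or if $j=r-k$, stop and answer $y_j$.

After round $N$, play $z$ until the block ends. At any time, recommend the final incumbent of the last completed block, or any arm if no block is complete.

Write $i=N-j$. A batch at level $j$ has $j<r\le N$ and $k\le i$, so there are at most $i^3$ such batches. Also,
$$4^N2^{-3i/2}\le n_j\le2\cdot4^N2^{-3i/2}.\tag{3}$$
Since $\sum_{i\ge1}i^32^{-3i/2}<6$, the rounds fit in the block.

**Estimation errors.** Call a batch at level $j$ *bad* if its error $|y_j-f(x)|$ exceeds $2^{-j}$. Let $\zeta=\zeta_N\le1$ be the maximum of $2^{-N}$ and the errors of all bad batches in the block. Every batch has error at most $\max(2^{-j},\zeta)$. Hence, at all times,
$$b\le f(z)+\zeta\le f^*+\zeta.\tag{4}$$

Apply Hoeffding's inequality to each batch, conditionally on the past. For $u\ge1$, (3) gives
$$\mathbb P(\zeta>u2^{-N})\le\sum_{i\ge1}2i^3e^{-2\cdot2^{-3i/2}\max(2^i,u)^2}
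\le\sum_{i\ge1}2i^3e^{-2^{i/2}-\sqrt u}\le C_1e^{-\sqrt u}.\tag{5}$$
Here and below, $C_1,C_2,C_3$ are absolute constants.

**Validity.** Suppose $2^{-r}\ge\zeta$, so that every batch of round $r$ has error at most $2^{-j}$. We claim that the level $j$ at which an arm stops satisfies
$$2^{-j}\le(2^{-m}+\Delta(x))/k.\tag{6}$$
If $j=r-k=m+k$, this is clear. Otherwise, the stopping rule and (4) give
$$f(x)\le y_j+2^{-j}<b-(k+1)2^{-j}\le f^*-k2^{-j},$$
which again implies (6). So all answers in such a round are valid.

**The benchmark.** Let scheme $k_*$ solve $f$, and put $G=5k_*4^{k_*}$. Suppose $r\ge2k_*$ and $2^{-r}\ge\zeta$. In round $r$, this scheme lists an arm with $\Delta(x)\le k_*2^{-m}$. Once that arm is answered, $b\ge f(x)-2\cdot2^{-j}$, and (6) gives
$$f^*-b\le(k_*+4)2^{-m}\le G2^{-r}.$$
The bound $f^*-b\le G2^{-r}$ is trivial for $0\le r<2k_*$.

The benchmark never decreases. So after every round $r$ we have $f^*-b\le G\max(2^{-r},2\zeta)$, and throughout round $r$,
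$$f^*-b\le2G\max(2^{-r},\zeta).\tag{7}$$
By (4), the final incumbent satisfies $\Delta(z)\le3G\zeta$.

**Regret in a block.** An arm played at level $j\ge1$ did not stop at level $j-1$. By (7),
$$\Delta(x)\le(2G+2k+6)\max(2^{-j},\zeta)\le3G\,i\,2^i\zeta.$$
This also holds trivially for $j=0$. It applies to every scheme, including those that do not solve $f$. By (3), the regret of the block is at most
$$6G4^N\zeta\sum_{i\ge1}i^42^{-i/2}+4^{N+2}\cdot3G\zeta\le C_2G4^N\zeta.$$

**Summing over blocks.** Let time $T$ lie in block $M$, so that $4^M\asymp T$. By (5), outside an event of probability at most $C_3e^{-\sqrt u}$,
$$\zeta_N\le u(3/2)^{M-N}2^{-N}\qquad\text{for all }N\le M.$$
When these bounds hold, $R_T\le4C_2Gu2^M$ and $S_T=O(Gu2^{-M})$. Replacing $u$ by a large constant multiple of itself gives (1). ∎

*Remark.* If a confidence level $\varepsilon$ is supplied, as in [10], multiply all batch and block lengths by $\ell=\lceil\log(e/\varepsilon)\rceil$. This multiplies the exponents in (5) by $\ell$. The same proof then gives $R_T,\ TS_T=O(\sqrt{T\ell})$ with probability at least $1-\varepsilon$.

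To prove Theorems 1 and 2, it remains to construct countably many schemes for each class of functions. In each construction we maintain an invariant for as long as the answers are valid.

## 3. Zooming continuous functions

For $U\subset X$, let $\operatorname{diam}_iU$ be its extent along axis $i$, and put $\|x\|_U^2=\sum_i(x_i/\operatorname{diam}_iU)^2$.

A continuous $f$ with finitely many global maximisers is *zooming continuous* [10] if, for each $\eta>0$, there is $\varepsilon(\eta)\in(0,1)$ with the following property. For every neighbourhood $U$ in $X$ of a global maximiser, with $\operatorname{diam}U\le\varepsilon(\eta)$,
$$x,x'\in U,\quad\|x-x'\|_U\le\varepsilon(\eta)\quad\Longrightarrow\quad|f(x)-f(x')|\le\eta\sup_U\Delta.\tag{8}$$

*Proof of Theorem 1(a).* Fix a maximiser $x^*$, and put $\rho=\varepsilon(1/2)/\sqrt p$. Let $B=\{x\in X:\|x-x^*\|_\infty<\rho/2\}$. For $s>0$, let $V_s=\{x\in B:\Delta(x)<s\}$, and let $H_s$ be its closed axis-parallel bounding box. We first show that
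$$\sup_{H_s}\Delta\le C_0s,\tag{9}$$
with $C_0$ independent of $s$.

For $0<\lambda\le1$, put $H(\lambda)=x^*+\lambda(H_s-x^*)$ and $w(\lambda)=\sup_{H(\lambda)}\Delta$. If $x\in H(\rho)$ and $\Delta(x)<s$, then (8) with $U=V_s$ gives $\Delta(x)\le s/2$. Since $H(\rho)$ is connected and contains $x^*$, it follows that $w(\rho)\le s/2$.

Next, apply (8) in $H(\lambda)$ to the points $x$ and $x^*+(1-\rho)(x-x^*)$. This gives $w(\lambda)\le w((1-\rho)\lambda)+w(\lambda)/2$, that is, $w(\lambda)\le2w((1-\rho)\lambda)$. So (9) holds with $C_0=2^l$, for any integer $l\ge0$ with $(1-\rho)^l\le\rho$.

Put $\eta=1/(16C_0)$. Choose integers $n\ge\sqrt p/\varepsilon(\eta)$ and $K\ge\max(n^p,2/\eta)$. At stage $m$, with $t=2^{-m}$, the scheme holds a closed box $U\subset B\cap L_t$ which is a neighbourhood of $x^*$ in $X$ and has diameter at most $\varepsilon(\eta)$. It starts from such a box with rational corners.

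Divide $U$ into $n^p$ equal closed cells and list their centres. Keep the cells whose answers are at least $\bar y-3\eta t$. The next box is the bounding box of the kept cells.

Both the answer errors and the oscillations within cells are at most $\eta t$. Thus $f^*-2\eta t\le\bar y\le f^*+\eta t$, and every cell containing $x^*$ is kept. So the next box is again a neighbourhood of $x^*$. On kept cells $\Delta\le7\eta t$, so the next box lies in $H_{8\eta t}$. By (9), it lies in $L_{t/2}$.

The invariant is preserved, so the scheme solves $f$. It is specified by finitely many rational numbers, and a stage costs $O(pK)$ arithmetic operations. With a standard enumeration, block $N$ therefore needs $O(1)$ operations per play and $\operatorname{poly}(N)$ further operations. The total is $O(T)$. ∎

## 4. Definable functions

### 4.1 A packing criterion

For continuous real functions on $X$ and $t>0$, define
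$$f^{[t]}=\max(f,f^*-t),\qquad D_t(f,g)=\|f^{[t]}-g^{[t]}\|_\infty.$$
Each $D_t$ is a pseudometric. Since $\max f^{[t]}=f^*$ and $f^{[t/2]}=\max(f^{[t]},f^*-t/2)$, we have
$$|f^*-g^*|\le D_{t/2}(f,g)\le D_t(f,g)\le\|f-g\|_\infty.\tag{10}$$

**Lemma 6.** Let $\mathcal F$ be a class of continuous functions $X\to[0,1]$. Let $0<\epsilon\le1/4$, $0<\tau\le1$ and $M\in\mathbb N$. Suppose that, for every $t\le\tau$, each subset of $\mathcal F$ with pairwise $D_t$-distances in $[\epsilon t,36\epsilon t]$ has at most $M$ elements. Then countably many schemes suffice to solve all members of $\mathcal F$.

*Proof.* Since $C(X)$ is separable, $\mathcal F$ is a countable union of sets of uniform diameter at most $\epsilon\tau$. We build one $K$-scheme for each such set $V_0$, with $K\ge\max(M^2,4/(\epsilon\tau))$. Let $f\in V_0$.

At stage $m$, put $t=\tau2^{-m}$. The scheme holds a set $V\subset\mathcal F$ of $D_t$-diameter at most $36\epsilon t$, initially $V_0$. The invariant is $f\in V$.

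Choose a maximal subset $g_1,\dots,g_n$ of $V$ with pairwise distances at least $\epsilon t$. Then $n\le M$. List a maximiser of each $g_i$. For each pair $i<j$, also list a point where $|g_i^{[t]}-g_j^{[t]}|$ is largest. The list has at most $M^2$ arms.

By maximality, $D_t(f,g_i)<\epsilon t$ for some $i$. At the listed maximiser $x$ of $g_i$,
$$f^{[t]}(x)\ge g_i^*-\epsilon t\ge f^*-2\epsilon t>f^*-t.$$
Hence $\Delta(x)\le2\epsilon t$, so the list contains a good enough arm.

Valid answers have error at most $\epsilon(t+\Delta)/4$. It follows that $|\bar y-f^*|\le5\epsilon t/2$. Treating the cases $\Delta\le t$ and $\Delta>t$ separately, we also get
$$|\max(y,f^*-t)-f^{[t]}|\le\epsilon t/2$$
on the list. Thus $\tilde y=\max(y,\bar y-t)$ is within $3\epsilon t$ of $f^{[t]}$ on the list, and so within $4\epsilon t$ of $g_i^{[t]}$.

The scheme chooses any $j$ for which $g_j^{[t]}$ is within $4\epsilon t$ of $\tilde y$ on the list. The point listed for the pair $i,j$ shows that $D_t(g_i,g_j)\le8\epsilon t$. Therefore $f$ belongs to the next set, which we define as
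$$\{g\in V:D_t(g,g_j)\le9\epsilon t\}.$$
By (10), this set has $D_{t/2}$-diameter at most $36\epsilon(t/2)$. ∎

### 4.2 Volumes of definable sets

Fix a polynomially bounded o-minimal expansion of the real field. We use cell decomposition [15, Chapter 3] and two further published results.

**Fibrewise continuity** [15, Chapter 6, §2]. Let $F:\Theta\times X\to\mathbb R$ be bounded, definable and continuous in $x$ for each $\theta$. Then $\Theta$ has a finite partition into definable sets $\Theta_i$ such that $F$ is continuous on each $\Theta_i\times X$.

**Preparation** [16, Theorem 2.1]. Given finitely many definable functions $F_j:\mathbb R^{k+1}\to\mathbb R$, there is a finite cover of $\mathbb R^{k+1}$ by definable sets, on each of which
$$F_j(z,y)=a_j(z)\,|y-c(z)|^{\lambda_j}\,u_j(z,y),\qquad y\ne c(z),\qquad|u_j-1|<\tfrac12.$$
Here $a_j$, $c$ and $u_j$ are definable, and the centre $c$ is common to all $j$. Each $\lambda_j$ is a real constant for which $r\mapsto r^{\lambda_j}$ is definable.

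Write $F\asymp G$ if $C^{-1}G\le F\le CG$ for a constant $C$. Call a measurable $F:\mathbb R^k\to[0,\infty)$ *of log type* if
$$F\asymp\sum_i g_i\prod_j\log h_{ij}\quad\text{on }\mathbb R^k,\tag{11}$$
where the sum and products are finite, and $g_i\ge0$ and $h_{ij}\ge e$ are definable.

**Lemma 7.** If $F(z,y)$ is bounded and of log type, then so is $\int_0^1F(z,y)\,dy$.

*Proof.* The summands in (11) are nonnegative, so it suffices to treat one bounded term $g\prod_j\log h_j$. In particular, $g$ is bounded.

Prepare $g$ and the $h_j$ together. Decompose $\mathbb R^k\times(0,1)$ into cells compatible with the resulting cover. Cells that are graphs contribute nothing. It therefore suffices to treat one cell whose fibres are intervals.

On this cell, $g\asymp a(z)|y-c(z)|^\lambda$. We may discard those $z$ with $a(z)=0$. Since $c(z)$ lies outside the fibre, the substitution $w=\log|y-c(z)|$ maps the fibre bijectively onto an interval $I=(\log\alpha,\log\beta)$. Here $0\le\alpha(z)<\beta(z)<\infty$ are definable.

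Let $a_j,\lambda_j$ be the preparation data of $h_j$, and put $\ell_j(w)=\log(2a_j(z))+\lambda_jw$. On $I$,
$$1\le\log h_j\le\ell_j\le\log h_j+\log4.$$
With $\sigma=\lambda+1$, the integral over the fibre is thus comparable to $a(z)J$, where
$$J=\int_Ie^{\sigma w}\prod_j\ell_j(w)\,dw.$$
If $\sigma\le0$, then $\alpha>0$, because $g$ is bounded. We claim that, uniformly in $z$,
$$J\asymp\Big(1-\frac\alpha\beta\Big)\times
\begin{cases}
\beta^\sigma\prod_j\ell_j(\log\beta),&\sigma>0,\\[2pt]
\alpha^\sigma\prod_j\ell_j(\log\alpha),&\sigma<0,\\[2pt]
\log(e\beta/\alpha)\prod_j\ell_j(\log\sqrt{\alpha\beta}),&\sigma=0.
\end{cases}\tag{12}$$

Note that $1-\alpha/\beta\asymp\min(1,|I|)$. Since $\ell_j\ge1$, its values at two points a distance $d$ apart differ by a factor of at most $1+|\lambda_j|d$. For $\sigma\ne0$, compare the integrand with its value at the endpoint where $e^{\sigma w}$ is largest. The first two cases then follow from
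$$\int_0^{|I|}e^{-|\sigma|s}\prod_j(1+|\lambda_j|s)^{\pm1}\,ds\asymp\min(1,|I|).$$

For $\sigma=0$, a nonnegative affine function on $I$ is everywhere at most twice its value at the midpoint. On the middle half of $I$, it is at least half that value. Also $|I|\asymp(1-\alpha/\beta)\log(e\beta/\alpha)$. This proves the third case.

Every logarithmic factor in (12) is the logarithm of a definable function of $z$ that is at least $e$. So $a(z)J$, extended by zero, is of log type. ∎

**Lemma 8 (volume doubling).** Let $A_{t,\epsilon}\subset(0,1)^n$, for $0<t,\epsilon<1$, be a definable family of sets, increasing in $\epsilon$. Suppose their volumes $v(t,\epsilon)$ are positive. Then there is $\epsilon_0>0$ such that, for all fixed $\epsilon,\epsilon'\in(0,\epsilon_0)$,
$$\limsup_{t\to0}\ v(t,\epsilon')/v(t,\epsilon)<\infty.$$

*Proof.* Apply Lemma 7 $n$ times, starting from the indicator function of the family. This shows that $v$ is of log type.

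Prepare the functions $g_i,h_{ij}$ in (11) with respect to the variable $t$. For fixed $\epsilon$, o-minimality places all small $t>0$ in a single set of the cover. So, as $t\to0$, each of these functions either vanishes or is comparable to a power of $t$. The exponent lies in a finite set independent of $\epsilon$.

Consequently, for each fixed $\epsilon$,
$$v(t,\epsilon)\asymp t^{a(\epsilon)}\big(\log(1/t)\big)^{b(\epsilon)}\qquad(t\to0),$$
where the pair $(a(\epsilon),b(\epsilon))$ takes finitely many values. These finitely many growth rates are totally ordered, and $v$ is monotone in $\epsilon$. The pair is therefore constant on some interval $(0,\epsilon_0)$. ∎

### 4.3 Proof of Theorem 1(b)

**Countably many families.** The language has countably many formulas. For each formula, consider the definable set of parameters for which it defines a continuous function $X\to[-1,1]$. By fibrewise continuity, this set splits into finitely many cells over which the function is jointly continuous. Each cell is a point or is definably homeomorphic to an open cube. We treat a point as a constant family over $(0,1)$.

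We obtain countably many jointly continuous definable families $(f_\theta)_{\theta\in(0,1)^n}$. Together they contain every continuous definable function $X\to[-1,1]$.

Fix one family, and define
$$A_\theta(t,\epsilon)=\{\theta':D_t(f_\theta,f_{\theta'})<\epsilon t\},\qquad v_\theta(t,\epsilon)=\operatorname{vol}A_\theta(t,\epsilon).$$
These sets form a definable family. Since $X$ is compact, $\theta\mapsto f_\theta$ is continuous in the uniform norm. By (10), $v_\theta(t,\epsilon)>0$.

**Countably many classes.** Take rationals $\epsilon\in(0,1/37)$ and $\tau\in(0,1)$, and a positive integer $M$. Let $\mathcal F(\epsilon,\tau,M)$ consist of the continuous $f:X\to[0,1]$ for which some $\theta$ satisfies, for all $t\le\tau$,
$$D_t(f,f_\theta)\le\epsilon t/4,\qquad v_\theta(t,37\epsilon)\le Mv_\theta(t,\epsilon/4).\tag{13}$$

This class satisfies the hypothesis of Lemma 6. To see this, take $l$ members with pairwise $D_t$-distances in $[\epsilon t,36\epsilon t]$, and let $\theta_1,\dots,\theta_l$ be their parameters in (13). The functions $f_{\theta_i}$ have pairwise distances in $[\epsilon t/2,\ 36.5\,\epsilon t]$. So the sets $A_{\theta_i}(t,\epsilon/4)$ are disjoint, and all of them lie in $A_{\theta_j}(t,37\epsilon)$ for each $j$. Choosing $j$ to minimise $v_{\theta_j}(t,\epsilon/4)$ gives
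$$l\,v_{\theta_j}(t,\epsilon/4)\le v_{\theta_j}(t,37\epsilon)\le Mv_{\theta_j}(t,\epsilon/4).$$
Hence $l\le M$.

**Every function in (b) lies in one of these classes.** Let $\Delta=gh$ as in (b). The function $f^*-\min(g,1)$ is continuous and definable, so it equals $f_\theta$ in one of our families. Its maximum is $f^*$. For $t<1$,
$$D_t(f,f_\theta)=\|\min(gh,t)-\min(g,t)\|_\infty.$$
Put $C=1/\min h$, so that $C\ge1$. The difference vanishes where $g>Ct$. By compactness,
$$D_t(f,f_\theta)\le Ct\sup_{g\le Ct}|h-1|=o(t).$$

By Lemma 8, the second inequality in (13) holds for a suitable $\epsilon$, a large $M$ and all small $t$. The first also holds for all small $t$. Thus $f\in\mathcal F(\epsilon,\tau,M)$ for some $\tau$.

Applying Lemma 6 to each of these countably many classes gives the required schemes. ∎

## 5. Analytic and concave functions

*Proof of Theorem 1(c).* If $f$ is analytic, then $\Delta$ and $\operatorname{dist}(\cdot,L_0)$ are continuous subanalytic functions on a compact set, with the same zeros. The Łojasiewicz inequality [7, Theorem 6.4] gives
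$$\operatorname{dist}(x,L_0)\le C\Delta(x)^a\tag{14}$$
for some $C,a>0$. So it suffices to treat $f\in C^s$ satisfying (14) with $as>1$. We may take $C$ and $a$ rational.

Let $n$ be the dimension of the space of polynomials of degree less than $s$. Put
$$\eta=\frac1{8(2n+1)},\qquad r(t)=\frac{Ct^a}{1-2^{-a}}.$$
Since $r(t)^s=o(t)$, Taylor's theorem gives a rational $\tau\in(0,1)$ with the following property. For $t\le\tau$ and $z\in X$, the function $f$ is within $\eta t$ of such a polynomial on $X\cap B(z,r(t))$. Balls here are closed. Take $K\ge\max(n,2/(\eta\tau))$.

At stage $m$, with $t=\tau2^{-m}$, the scheme holds a point $z\in L_t$ and a compact set $A$ such that
$$L_0\cap B(z,r(t))\subset A\subset L_t\cap B(z,r(t)).$$
Initially, $z$ is rational and $A=Q\cap B(z,r(\tau))$, where $Q$ is a finite union of closed rational boxes with $L_0\subset Q\subset L_\tau$. There are countably many choices of these initial data.

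We use a barycentric spanner [4]. Take a basis of the polynomials of degree less than $s$, restricted to $A$. List points $x_1,\dots,x_l\in A$, with $l\le n$, that maximise the absolute value of the evaluation determinant. By Cramer's rule, the associated Lagrange functions satisfy $|\varphi_i|\le1$ on $A$. Valid answers have error at most $\eta t$, so $\hat f=\sum_iy(x_i)\varphi_i$ satisfies
$$|\hat f-f|\le(2n+1)\eta t=t/8\quad\text{on }A.$$

By (14), $A$ contains a maximiser within distance $Ct^a$ of $z$. Hence
$$A'=\{x\in A:\hat f(x)\ge\max_A\hat f-t/4\}$$
satisfies $L_0\cap A\subset A'\subset L_{t/2}$. Let $z'$ be a point of $A'$ nearest to $z$. Then $|z'-z|\le Ct^a=r(t)-r(t/2)$, so $B(z',r(t/2))\subset B(z,r(t))$.

Thus $z'$ and $A'\cap B(z',r(t/2))$ satisfy the invariant at the next stage. All listed arms lie in $L_t$, so the scheme solves $f$. ∎

*Proof of Theorem 1(d).* We give one $K$-scheme, with $K=(1+2048p)^p$, that solves every continuous concave $f$. Placing it at position $K$ in Proposition 5 makes the constant depend only on $p$.

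Ellipsoids are dilated about their centres. At stage $m$, with $t=2^{-m}$, the scheme holds an ellipsoid $E$ such that
$$E\subset L_t\subset32pE.$$
It starts with the ball inscribed in $X=L_1$.

Use affine coordinates in which $E$ is the unit ball. List a maximal $1/32$-separated subset $\Gamma$ of $X\cap32pE$. By comparing volumes, $|\Gamma|\le K$.

Let $x^*$ be a maximiser. By concavity, $L_{t/8}\supset x^*+(L_t-x^*)/8$, so $L_{t/8}$ contains a ball $B(c,1/8)$. Put $H=c+(L_{t/8}-c)/2$. Then $H$ contains a translate of $\frac1{16}L_t$, and $H+B(0,1/16)\subset L_{t/8}$.

Take $x\in H$ and a unit vector $u$. Some $\gamma\in\Gamma$ lies within $1/32$ of $x+u/32$. This point belongs to $L_{t/8}$ and satisfies $\langle\gamma,u\rangle\ge\langle x,u\rangle$. By the separation theorem,
$$H\subset\operatorname{conv}(\Gamma\cap L_{t/8}).$$
In particular, the list contains a good enough arm.

Let $P$ be the convex hull of the listed points whose answers are at least $\bar y-t/4$. Valid errors are at most $(t+\Delta)/100$. So points of $\Gamma\cap L_{t/8}$ have answers at least $f^*-t/7$, while $\bar y\le f^*+t/100$. All these points are retained. Every retained point satisfies
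$$\tfrac{99}{100}\Delta\le\big(\tfrac17+\tfrac14+\tfrac1{100}\big)t,$$
and hence lies in $L_{t/2}$. Thus $H\subset P\subset L_{t/2}$.

By John's theorem, there is an ellipsoid $E'$ with $E'\subset P\subset pE'$. Since $P$ contains a translate of $\frac1{16}L_t$, the diameter of $L_t$ in the norm of $E'$ is at most $32p$. Therefore $E'\subset L_{t/2}\subset32pE'$, which is the next invariant. ∎

Applying Proposition 5 to all the schemes of Sections 3–5 together completes the proof of Theorem 1.

## 6. Proof of Theorem 2

We construct one scheme for each $\kappa$. To *subdivide* a box, partition each side into its descendants $\kappa$ generations down, stopping at leaves, and take all products. Throughout, $t$ is a power of $1/2$.

**Step 1.** *If a box $B$ lies in $L_t$, then $f$ oscillates by at most $t/12$ on each piece of its subdivision.*

Nodes of a tree are nested or disjoint. So the assumed cover of $L_t$ partitions $B$ into at most $\kappa$ boxes. Suppose one part has a side $d$ generations below the corresponding side of $B$. Fix the other coordinates at a point of that part. The resulting line meets at least $d+1$ parts, since each of the $d$ generations contributes a sibling node. Hence $d<\kappa$, and each piece of the subdivision lies within one part.

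**Step 2.** *Subdivide $B\subset L_t$ seven times. On each resulting piece $Q$, the oscillation of $f$ is at most $\frac15\inf_Q\Delta+t/768$.*

Let $B=B_0\supset\dots\supset B_7=Q$ be the successive pieces. Take the largest $j\le6$ with $B_j\subset L_{2^{-j}t}$, and put $s=2^{-j}t$. By Step 1, the oscillation on $B_{j+1}$ is at most $s/12$. If $j=6$, this equals $t/768$. Otherwise $B_{j+1}\not\subset L_{s/2}$, so $\inf_Q\Delta\ge5s/12$.

**Step 3: the scheme.** Take $K\ge\max(1000,\kappa q^{7p\kappa})$. At stage $m$, with $t=2^{-m}$, the scheme holds at most $\kappa$ disjoint boxes whose union $A$ satisfies
$$L_{t/4}\subset A\subset L_t.$$
Initially $A=X$. Subdivide each box seven times, and list one arm $x_Q$ from each piece $Q$. For $x\in Q$, put $\hat\Delta(x)=\bar y-y(x_Q)$.

Valid errors are at most $t/500$, and some piece has $\inf_Q\Delta=0$. Step 2 therefore gives
$$\tfrac56\Delta-t/100\le\hat\Delta\le\tfrac65\Delta+t/100\quad\text{on }A.\tag{15}$$
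Choose at most $\kappa$ disjoint boxes whose union $A'$ satisfies
$$\{x\in A:\hat\Delta\le t/6\}\subset A'\subset\{x\in A:\hat\Delta\le t/3\}.$$

Such boxes exist. By (15), $\Delta\le0.212\,t$ on the left-hand set. Take the boxes in the assumed cover of $L_{t/4}$ that meet this set. On them, $\Delta\le0.212\,t+t/48<t/4$. So they lie in $A$ and satisfy $\hat\Delta\le0.31\,t$.

For any such choice, (15) gives $L_{t/8}\subset A'\subset L_{t/2}$, which is the next invariant. The scheme thus solves $f$. Proposition 5, applied to these schemes for all $\kappa$, finishes the proof. ∎

## 7. Proof of Theorem 3

**Part 1.** The functions $f_\theta$ are semialgebraic and concave. They have a single separable maximum, so they are zooming continuous by [10, Proposition 1].

Put $h=1/(2\sqrt T)$ and $q_T(\theta)=\mathbb P_\theta(S_T\ge h/(4p))$. All means lie in $[1/4,3/4]$, and $\|f_\theta-f_{\theta+h}\|_\infty\le h/2$. By the chain rule, the relative entropy between the two laws of the history is at most $T\cdot\frac{16}3(h/2)^2=1/3$. By Pinsker's inequality, their total variation distance is below $1/2$.

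No arm has gap less than $h/(4p)$ for both parameters. Hence $q_T(\theta)+q_T(\theta+h)\ge1/2$ for $\theta\in[0,1/2]$. Integrating gives $\int_0^1q_T\ge1/8$.

By the reverse Fatou lemma, $\limsup_Tq_T(\theta)>0$ on a set of positive measure. This proves the claim about $S_T$. For $R_T$, apply that claim to the strategy which recommends a uniformly random past arm, for which $\mathbb ES_T=\mathbb ER_T/T$.

**Part 2.** Fix the strategy's internal randomness. Rewards are binary, so $x_1,\dots,x_T,\hat x_T$ lie in a set of at most $2^{T+1}$ arms that does not depend on $\theta$. The parameters within $4^{-T}$ of the first coordinate of one of these arms form a set of measure at most $2^{2-T}$.

By the Borel–Cantelli lemma and Fubini's theorem, the following holds for almost every $\theta$, almost surely. For all large $T$, every one of these arms has gap at least
$$\phi(4^{-T})=\frac1{\log(e+T\log4)}=\frac{1-o(1)}{\log T}.\qquad∎$$

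## References

1. A. Agarwal, D. Foster, D. Hsu, S. Kakade, A. Rakhlin. Stochastic convex optimization with bandit feedback. *SIAM J. Optim.* 23 (2013).
2. J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. *COLT* 2009.
3. P. Auer, R. Ortner, C. Szepesvári. Improved rates for the stochastic continuum-armed bandit problem. *COLT* 2007.
4. B. Awerbuch, R. Kleinberg. Adaptive routing with end-to-end feedback: distributed learning and geometric approaches. *STOC* 2004.
5. A. Bakhtiari, K. Jamieson, T. Lattimore, L. Ratliff. Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531.
6. P. Bartlett, V. Gabillon, M. Valko. A simple parameter-free and adaptive approach to optimization under a minimal local smoothness assumption. *ALT* 2019.
7. E. Bierstone, P. Milman. Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67 (1988).
8. F. Breuer, A. Bakhtiari, K. Jamieson. Instance-dependent bandit convex optimization in one dimension. arXiv:2611.31608.
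9. S. Bubeck, R. Munos, G. Stoltz, C. Szepesvári. X-armed bandits. *JMLR* 12 (2011).
10. A. D. Bull. Adaptive-treed bandits. *Bernoulli* 21 (2015), 2289–2307.
11. A. Carpentier, C. Rouyer, A. Tsybakov, A. Akhavan. Sharp optimal algorithm for derivative-free stochastic convex optimization in one dimension. arXiv:2607.12938.
12. R. Combes, A. Proutière. Unimodal bandits without smoothness. arXiv:1406.7447.
13. G. Comte, J.-M. Lion, J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.* 44 (2000).
14. E. Cope. Regret and convergence bounds for a class of continuum-armed bandit problems. *IEEE Trans. Automat. Control* 54 (2009).
15. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
16. L. van den Dries, P. Speissegger. O-minimal preparation theorems. In *Model Theory and Applications*, Quad. Mat. 11 (2002).
17. J.-B. Grill, M. Valko, R. Munos. Black-box optimization of noisy functions with unknown smoothness. *NIPS* 2015.
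18. H. Hadiji. Polynomial cost of adaptation for X-armed bandits. *NeurIPS* 2019.
19. L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1 (1973).
20. A. Locatelli, A. Carpentier. Adaptivity to smoothness in X-armed bandits. *COLT* 2018.
21. C. Miller. Exponentiation is hard to avoid. *Proc. Amer. Math. Soc.* 122 (1994).
22. A. Pacchiano, C. Dann, C. Gentile, P. Bartlett. Regret bound balancing and elimination for model selection in bandits and RL. arXiv:2012.13045.
23. A. Slivkins. Multi-armed bandits on implicit metric spaces. *NIPS* 2011.
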